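\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2019}

\usepackage{bm}
\usepackage{mathtools}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NT}{\mathrm{NT}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bgamma}{\bm{\gamma}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\Certify}{\mathsf{Certify}}

\title{Termination of Linear Loops under Preconditions}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Program verification}
\keywords{Linear loops, conditional termination, Positivity Problem, flatness theorem}
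\nolinenumbers

\begin{document}

\maketitle

\begin{abstract}
  Termination of a single-path loop with affine guards and updates is
  known to be decidable when the initial values range over all of
  \(\RR^d\), \(\QQ^d\) or \(\ZZ^d\). We consider initial values
  restricted by a precondition. A precondition consisting of one point
  already gives the Positivity Problem for linear recurrence
  sequences, which has been open since the 1970s, and we study how far
  this obstacle extends. We first show that, for every linear loop,
  termination on a given open convex semi-algebraic set of real or
  rational values is decidable. Over the integers we then treat
  arbitrary convex semi-algebraic and Presburger preconditions. Unless
  the update matrix has a coincidence between Jordan blocks that we
  call resonance, termination always has a finite certificate, and is
  therefore decidable as soon as halting on single inputs is. This
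  yields decision procedures for all loops with real eigenvalues, for
  all loops with at most four variables, and for each individual
  diagonalisable loop. For non-resonant loops in general, the problem
  is Turing equivalent to Positivity for simple sequences.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A \emph{linear loop} is a program of the form
\begin{gather}
  \mathit{while}\;(g_1(\bx)\rhd_1 0\wedge\dots\wedge g_m(\bx)\rhd_m 0)
  \;\mathit{do}\;\bx:=A\bx+\ba\,,
  \label{eq:loop}
\end{gather}
where the guards \(g_i\) and the update are affine maps with integer
coefficients and each \(\rhd_i\) is \(>\) or \(\geq\). The loop
\emph{terminates on} \(S\subseteq\RR^d\) if no initial value in \(S\)
leads to an infinite execution. Tiwari~\cite{T04} gave a decision
procedure for \(S=\RR^d\), and Braverman~\cite{B06} for \(S=\QQ^d\).
The case \(S=\ZZ^d\) was solved for diagonalisable \(A\)
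in~\cite{OPW15}, and in general by Hosseini, Ouaknine, and
Worrell~\cite{HOW19}. Over the reals, decidability has very recently
been extended to loops given by arbitrary linear
constraints~\cite{Real26}.

These results depend on the freedom to move the initial value. The
procedure of~\cite{HOW19}, for instance, replaces a point that is hard
to analyse by a convex combination of its later iterates. A loop inside
a program offers no such freedom. It is entered under a
\emph{precondition} established by the preceding code, and the iterates
of a point need not satisfy that precondition. Termination with respect
to given initial states is named as an open problem in the
survey~\cite{BGOW26}. When \(S\) is a single point, it amounts to the
\emph{Positivity Problem}: are all terms of a given linear recurrence
sequence non-negative? Positivity is known to be decidable up to
order~5, and at order~6 it runs into open problems in Diophantine
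approximation~\cite{OW14a}. For \emph{simple} sequences, those without
repeated characteristic roots, it is known to be decidable up to
order~9~\cite{OW14b}. It has been unclear which preconditions inherit
this difficulty, and whether an infinite set of initial values adds
difficulties of its own. We prove two theorems on these questions.

The first says that the difficulty disappears for open sets. For an
arbitrary linear loop and an open convex semi-algebraic set \(U\),
termination on \(U\) and on \(U\cap\QQ^d\) is decidable
(\autoref{thm:open}). Thus one can decide whether a loop terminates
everywhere within distance less than \(\varepsilon\) of a given point,
for any rational \(\varepsilon>0\). This holds even for the loops whose
behaviour at the point itself is beyond current number theory. The
answer is exact and needs no robustness assumption. The choice
\(U=\RR^d\) recovers the theorems of Tiwari and Braverman.

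The second theorem concerns the integers, where a small open set can
isolate one point and Positivity cannot be avoided. We show that it is
the only obstacle, unless the loop is \emph{resonant}
(\autoref{def:resonant}). Resonance needs at least five variables, and
does not occur if \(A\) is diagonalisable or has only real eigenvalues.
Whenever a non-resonant loop terminates on the integer points of a
convex semi-algebraic set, or on a Presburger-definable set, this fact
has a finite certificate. We deduce that termination under such
preconditions is decidable for all loops with real eigenvalues, for all
loops with at most four variables, and for each fixed non-resonant
loop. With a non-resonant loop as part of the input, the problem is
Turing equivalent to Positivity for simple sequences
(\autoref{thm:main}).

These results stop short of deciding all preconditions, since we do not
solve the Positivity Problem. The algorithm for a fixed loop uses a
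constant that we do not know how to compute, and we give no complexity
bounds. Resonant loops over the integers also remain open: termination
of one such loop on a half-line is equivalent to an unsolved question
about continued fractions (\autoref{prop:resonant}).

Both theorems come from one approximation lemma. The non-terminating
points are cut out by infinitely many linear inequalities. We keep the
first \(N\) of them and add the semi-algebraic condition that the
leading asymptotic term of each guard be non-negative. On suitable
affine subspaces, if the non-terminating points that satisfy a convex
precondition have empty interior, then the same is already true of some
approximation. We can therefore descend to subspaces of lower
dimension. Over the integers, the descent uses the flatness theorem in
the manner of Lenstra~\cite{Len83} and of Khachiyan and
Porkolab~\cite{KP97}. Its completeness rests on a theorem of
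Evertse~\cite{Eve84}.

Several ingredients are borrowed. The analysis of leading terms on a
torus follows~\cite{OPW15,HOW19}, except that we take leading terms
relative to an affine subspace that need not be invariant. Bounds on
sums of \(S\)-units were brought to this subject
in~\cite{OW14c,OPW15}. The convexity argument is a form of the theorem
of the alternative for semi-infinite linear systems~\cite{GL98}. The
pairing of a search for witnesses with a search for separating
hyperplanes appears in~\cite{FOPSW19}, in the context of linear control
systems.

Earlier work on conditional termination includes incomplete methods for
inferring preconditions~\cite{CGLRS08}, and exact methods for octagonal
loops and for affine loops with the finite-monoid
property~\cite{BIK14}. The exact methods compute the set of
non-terminating points, which for general linear loops need not be
semi-algebraic~\cite{DX12}. Halting on a single input is decidable for
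triangular loops~\cite{HFG20}. Neumann and Tembo~\cite{NT26} decide
termination on all initial values for instances that are robust under
perturbation. Finally, Akshay et al.~\cite{ABGV22} ask whether
\emph{every} point of a given ball yields a positive sequence, and show
that this is Diophantine-hard. \autoref{thm:open} decides whether
\emph{some} point of an open ball does.

\section{Background}
\label{sec:background}

\subsection{Convexity}
Let \(W\subseteq\RR^d\) be a non-empty affine subspace. We write
\(\Aff(W)\) for the vector space of real affine functions on \(W\), and
fix a norm on it. A convex set \(C\subseteq W\) is \emph{full} in \(W\)
if it has non-empty interior relative to \(W\), or equivalently if
\(\aff(C)=W\). When \(W\) is a point, this just says that \(C\) is
non-empty. A convex set has the same interior as its closure, and a
full convex set lies in the closure of its interior. It follows that
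the intersection of a full convex set with an open convex set is either
empty or full.

An affine subspace is \emph{rational} if it is defined by equations
with rational coefficients. We use Khinchine's flatness theorem in the
following form.

\begin{theorem}[Flatness Theorem]
  \label{thm:flat}
  Let \(W\) be a rational affine subspace that contains an integer
  point, and let \(C\subseteq W\) be a full convex set that contains
  none. Then there is \(\bw\in\ZZ^d\) such that \(\bw^\top\bx\) is
  bounded on \(C\) and not constant on \(W\).
\end{theorem}

The usual statement~\cite{BLPS99} is that a convex body in \(\RR^k\)
without integer points has width at most \(\omega_k\) along some
non-zero integer vector, where \(\omega_k\) depends only on \(k\). To
obtain the version above, identify \(W\cap\ZZ^d\) with \(\ZZ^k\) and
exhaust the interior of \(C\) by an increasing sequence of convex
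bodies that contain a fixed ball. That ball has width at most
\(\omega_k\) along only finitely many integer vectors, so one of these
vectors serves for all the bodies.

\subsection{Semi-Algebraic Sets and Orbits on the Torus}
Semi-algebraic sets are given by first-order formulas over the ordered
field \(\RR\), with real algebraic constants. All affine subspaces
below have real algebraic equations. By quantifier
elimination~\cite{BPR06}, we can decide whether a convex semi-algebraic
set is empty or full, and we can compute its affine hull. Given an
affine subspace \(W\), we can compute the affine hull \(W_\QQ\) of its
rational points, by expanding the equations of \(W\) in a \(\QQ\)-basis
of a number field. We can also decide whether \(W\) contains an integer
point.

Let \(\bgamma=(\gamma_1,\dots,\gamma_s)\) be a tuple of algebraic
numbers of modulus one, and let \(T(\bgamma)\subseteq\CC^s\) be the
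closure of \(\{\bgamma^n:n\in\NN\}\). This is a compact group, in which
every tail of the sequence \(\bgamma^n\) is dense. By theorems of
Kronecker and Masser~\cite{Mas88}, \(T(\bgamma)\) is a semi-algebraic
subset of \(\RR^{2s}\) that can be computed from \(\bgamma\);
see~\cite[Section~2.3]{HOW19}.

\subsection{Lower Bounds for Exponential Sums}
Let \(K\subseteq\CC\) be a number field. Normalise its absolute values
so that the product formula holds and the archimedean ones have the
form \(|\alpha|_v=|\sigma_v(\alpha)|^{\kappa_v}\), with \(\sigma_v\) an
embedding and \(\sum_{v\mid\infty}\kappa_v=1\). The \emph{house} of
\(\alpha\) is the largest modulus of a conjugate of \(\alpha\). The
following consequence of the Subspace Theorem is contained
in~\cite[Theorem~2]{Eve84}.

\begin{theorem}[Evertse]
  \label{thm:evertse}
  Let \(S\) be a finite set of places of \(K\) that includes the
  archimedean ones, let \(s\geq1\), and let \(\varepsilon>0\). There is
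  \(C>0\) with the following property. If \(y_1,\dots,y_t\), with
  \(t\leq s\), are algebraic integers in \(K\) of house at most \(Y\),
  and no non-empty subsum of them vanishes, then for every \(v\in S\),
  \[
    |y_1+\dots+y_t|_v\prod_{j=1}^t\prod_{w\in S}|y_j|_w
    \;\geq\; C\,Y^{-\varepsilon}\max_j|y_j|_v\,.
  \]
\end{theorem}

The constant \(C\) is ineffective. The next lemma is a routine
deduction, which we spell out because the uniformity in the
coefficients is needed later.

\begin{lemma}
  \label{lem:lower}
  Let \(\lambda_1,\dots,\lambda_s\in K\) be algebraic integers of a
  common modulus \(\rho>0\), such that \(\lambda_i/\lambda_j\) is not a
  root of unity for \(i\neq j\). Let \(0<r<\rho\). There is a constant
  \(c\) with the following property. Suppose that
  \(\beta_1,\dots,\beta_s\in K\) are algebraic integers of house at
  most \(H\), not all zero, and that \(1\leq q\leq H\). Then
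  \[
    \frac1q\Bigl|\sum_{j=1}^s\beta_j\lambda_j^n\Bigr|\geq r^n
    \qquad\text{for all }n\geq c\,(1+\log H)\,.
  \]
\end{lemma}
\begin{proof}
  Discard the indices with \(\beta_j=0\). Let \(S\) consist of the
  archimedean places and the places \(v\) with \(|\lambda_j|_v\neq1\)
  for some \(j\). Let \(\Lambda\geq2\) bound the houses of the
  \(\lambda_j\), and put \(y_j=\beta_j\lambda_j^n\). By the product
  formula we have \(\prod_{w\in S}|y_j|_w\leq H\), and
  \(H^{-1}\leq|\beta_j|_v\leq H\) for every \(v\). Fix
  \(\varepsilon\in(0,1)\), to be chosen below. If \(J\) is a set of
  indices with no vanishing subsum, then \autoref{thm:evertse} gives
  \begin{gather}
    \Bigl|\sum_{i\in J}y_i\Bigr|_v\;\geq\;
    C\,H^{-s-2}\Lambda^{-\varepsilon n}\,|\lambda_j|_v^n
    \qquad(j\in J,\ v\in S)\,.
    \label{eq:evertse}
  \end{gather}
  For \(j\neq j'\), the quotient \(\lambda_j/\lambda_{j'}\) is not a
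  root of unity. By Kronecker's theorem and the product formula, there
  is thus a place \(v(j,j')\in S\) at which it has absolute value
  greater than \(1\). Choose \(\varepsilon\) so that
  \(\Lambda^\varepsilon\) is smaller than each of these absolute
  values, and also smaller than \((\rho/r)^{\kappa_{v_0}}\), where
  \(v_0\) is the place given by the inclusion \(K\subseteq\CC\).

  Suppose that some subsum of the \(y_j\) vanishes. Take a minimal one,
  with index set \(J\cup\{j'\}\) where \(j'\notin J\). Then \(J\) is
  non-empty and has no vanishing subsum. For \(j\in J\) and
  \(v=v(j,j')\), inequality~\eqref{eq:evertse} yields
  \(H|\lambda_{j'}|_v^n\geq C H^{-s-2}\Lambda^{-\varepsilon
    n}|\lambda_j|_v^n\). This forces \(n=O(1+\log H)\). For larger
  \(n\) no subsum vanishes, and we may apply~\eqref{eq:evertse} to the
  whole sum at \(v_0\). The choice of \(\varepsilon\) then gives the
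  claim.
\end{proof}

\section{Spectral Analysis on Affine Subspaces}
\label{sec:spectral}
Fix a loop as in~\eqref{eq:loop}, and write \(f(\bx)=A\bx+\ba\). Its
set of \emph{non-terminating points} is
\[
  \NT=\{\bx\in\RR^d: g_i(f^n(\bx))\rhd_i0
  \text{ for all \(i\) and all }n\in\NN\}\,.
\]
This set is convex and satisfies \(f(\NT)\subseteq\NT\). The loop
terminates on \(S\) if and only if \(S\cap\NT=\emptyset\). The
\emph{update matrix} of the loop is
\(M=\begin{psmallmatrix}A&\ba\\0&1\end{psmallmatrix}\). From now on,
``eigenvalue'' means a non-zero eigenvalue of \(M\).

\begin{definition}
  \label{def:resonant}
  An eigenvalue \(\lambda\) is \emph{rotational} if
  \(\lambda/|\lambda|\) is not a root of unity, and \emph{defective} if
  it has a Jordan block of size at least two. The loop is
  \emph{separated} if no rotational eigenvalue has the same modulus as
  a non-rotational one. It is \emph{resonant} if some defective
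  rotational eigenvalue has the same modulus as a defective
  non-rotational one.
\end{definition}

Loops with real eigenvalues are separated, and separated loops are
non-resonant. If \(A\) is diagonalisable, then only the eigenvalue
\(1\) can be defective, so the loop is non-resonant. Rotational
eigenvalues come in conjugate pairs, so a resonant loop has
\(d+1\geq6\).

\begin{proposition}
  \label{prop:normal}
  Without changing \(\NT\), or whether the loop is separated or
  resonant, we may assume that no quotient of distinct eigenvalues is a
  root of unity and that every non-rotational eigenvalue is a positive
  real number.
\end{proposition}
\begin{proof}
  Let \(L\) be a common multiple of the orders of the roots of unity
  that occur among the numbers \(\lambda/\lambda'\) and
  \(\lambda/|\lambda|\), for eigenvalues \(\lambda,\lambda'\). Replace
  \(f\) by \(f^L\), and each guard \(g_i\) by the guards
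  \(g_i\circ f^r\) with \(0\leq r<L\). This preserves \(\NT\), and
  \(M^L\) has the two required properties. A Jordan block of \(M\) for
  \(\lambda\neq0\) becomes a block of the same size for \(\lambda^L\),
  and \(\lambda^L\) is rotational exactly when \(\lambda\) is.
\end{proof}

We make this assumption from now on. Let \(\lambda_1,\dots,\lambda_s\)
be the eigenvalues, put \(\gamma_j=\lambda_j/|\lambda_j|\), and write
\(T=T(\bgamma)\). For each guard \(g\) and all \(n>d\), the Jordan
decomposition of \(M\) gives
\begin{gather}
  g(f^n(\bx))=\sum_{j=1}^s\sum_{k=0}^d n^k\lambda_j^n\,h_{k,j}(\bx)\,.
  \label{eq:closed}
\end{gather}
Here \(h_{k,j}(\bx)\) is the value at \((\bx,1)\) of a linear form on
\(\CC^{d+1}\) with computable algebraic coefficients. This form
vanishes on all generalised eigenspaces of \(M\) other than that of
\(\lambda_j\). It is zero for \(k\geq1\) unless \(\lambda_j\) is
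defective, and conjugate eigenvalues have conjugate forms.

\subsection{Leading Terms}
Let \(W\) be a non-empty affine subspace and \(g\) a guard. Write
\(g^{(n)}\in\Aff(W)\) for the restriction of \(g\circ f^n\) to \(W\).
If every \(h_{k,j}\) vanishes on \(W\), we call \(g\) \emph{null} on
\(W\); in that case \(g^{(n)}=0\) for \(n>d\).

Otherwise, let \((\rho,k)\) be the lexicographically largest pair for
which the set
\[
  J=\{j:|\lambda_j|=\rho\text{ and \(h_{k,j}\) is not identically
    zero on }W\}
\]
is non-empty. The \emph{leading function} of \(g\) on \(W\) is
\[
  \Phi(\bx,\bmu)=\sum_{j\in J}h_{k,j}(\bx)\,\mu_j
  \qquad(\bx\in W,\ \bmu\in T)\,.
\]
Put \(\varphi_n=\Phi(\cdot,\bgamma^n)\). The functions \(\varphi_n\)
are real, by conjugate symmetry, and so \(\Phi\) is real by
continuity. From~\eqref{eq:closed} we obtain
\begin{gather}
  g^{(n)}=n^k\rho^n(\varphi_n+e_n)\,,\qquad \|e_n\|=O(1/n)\,.
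  \label{eq:leading}
\end{gather}
If \(k=0\), then all the remaining terms have smaller modulus, and
\(\|e_n\|=O(\delta^n)\) for some \(\delta\in(0,1)\). The implied
constants are computable.

\begin{proposition}
  \label{prop:signs}
  Let \(g\) be non-null on \(W\), and let \(\bx\in W\).
  \begin{enumerate}
  \item If \(\Phi(\bx,\bmu)<0\) for some \(\bmu\in T\), then
    \(\bx\notin\NT\).
  \item If \(\Phi(\bx,\bmu)>0\) for all \(\bmu\in T\), then
    \(g(f^n(\bx))>0\) for all \(n\) beyond a threshold, which is
    computable if \(\bx\) is algebraic.
  \item If \(\lambda_j\) is rotational for all \(j\in J\), and
    \(\Phi(\bx,\cdot)\geq0\) on \(T\), then \(h_{k,j}(\bx)=0\) for all
    \(j\in J\).
  \end{enumerate}
\end{proposition}
\begin{proof}
  Item~1 follows from~\eqref{eq:leading} and the density in \(T\) of
  every tail of \(\bgamma^n\). Item~2 follows from~\eqref{eq:leading},
  since the minimum of \(\Phi(\bx,\cdot)\) is positive and can be
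  computed.

  In Item~3, the numbers \(\gamma_j\) with \(j\in J\) are distinct and
  different from \(1\). Hence \(\varphi_n(\bx)\) has Ces\`aro mean
  zero, while \(\varphi_n(\bx)^2\) has mean
  \(\sum_{j\in J}|h_{k,j}(\bx)|^2\). As \(\varphi_n(\bx)\) is bounded
  and non-negative, the second mean is also zero.
\end{proof}

For \(N\in\NN\), let \(X_N(W)\) be the set of \(\bx\in W\) such that
\begin{itemize}
\item \(g_i(f^n(\bx))\rhd_i0\) for all \(i\) and all \(n\leq N\), and
\item for each guard that is non-null on \(W\), its leading function on
  \(W\) satisfies \(\Phi(\bx,\bmu)\geq0\) for all \(\bmu\in T\).
\end{itemize}
These sets are convex and semi-algebraic, and we can compute them. By
Item~1 of \autoref{prop:signs},
\begin{gather}
  X_0(W)\supseteq X_1(W)\supseteq X_2(W)\supseteq\dots
  \supseteq\NT\cap W\,.
  \label{eq:chain}
\end{gather}

\subsection{Regular Subspaces}
The error \(e_n\) in~\eqref{eq:leading} tends to zero, but
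\(\varphi_n\) may come close to zero as well. We need to know when the
error is small in comparison.

\begin{definition}
  The subspace \(W\) is \emph{regular} if either \(X_0(W)\) is not full
  in \(W\), or every guard that is non-null on \(W\) satisfies
  \(\varphi_n\neq0\) for large \(n\) and
  \(\|e_n\|/\|\varphi_n\|\to0\).
\end{definition}

\begin{proposition}
  \label{prop:invariant}
  If \(f(W)\subseteq W\), then for every guard that is non-null on
  \(W\) and every \(\bmu\in T\), the function \(\Phi(\cdot,\bmu)\) is
  not identically zero on \(W\). Moreover, \(W\) is regular.
\end{proposition}
\begin{proof}
  The complex span \(V\) of \(\{(\bx,1):\bx\in W\}\) is invariant under
  \(M\). It is therefore the direct sum of its intersections with the
  generalised eigenspaces of \(M\). For \(j\in J\), the form
  \(h_{k,j}\) is non-zero on \(V\) and vanishes on all these summands
  except the one belonging to \(\lambda_j\). Hence the forms
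  \(h_{k,j}\) with \(j\in J\) are linearly independent on \(V\). Since
  each \(\mu_j\) is non-zero, the first claim follows. By compactness
  of \(T\), the norms \(\|\varphi_n\|\) are then bounded away from
  zero, so \(W\) is regular.
\end{proof}

\begin{proposition}
  \label{prop:nonres}
  If the loop is non-resonant, then every affine subspace \(W\) is
  regular.
\end{proposition}
\begin{proof}
  Assume that \(X_0(W)\) is full, and consider a guard that is non-null
  on \(W\).

  Suppose first that \(k\geq1\). Then every \(\lambda_j\) with
  \(j\in J\) is defective. If they were all rotational, then by Item~3
  of \autoref{prop:signs} the functions \(h_{k,j}\) with \(j\in J\)
  would vanish on \(X_0(W)\), and hence on \(W\). This contradicts the
  definition of \(J\). So one of these eigenvalues is non-rotational,
  and equals \(\rho\). By non-resonance it is the only one. Thus
  \(\varphi_n\) is a fixed non-zero function, and
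  \(\|e_n\|/\|\varphi_n\|\to0\).

  Suppose now that \(k=0\), so that \(\|e_n\|=O(\delta^n)\). Choose an
  algebraic point \(\bx\in W\) at which some \(h_{0,j}\) with
  \(j\in J\) is non-zero, and choose \(\delta'\in(\delta,1)\). The
  eigenvalues are algebraic integers, so \autoref{lem:lower} applies to
  \(\rho^n\varphi_n(\bx)=\sum_{j\in J}h_{0,j}(\bx)\lambda_j^n\) with
  \(r=\delta'\rho\). It gives \(|\varphi_n(\bx)|\geq(\delta')^n\) for
  large \(n\). Since \(|\varphi_n(\bx)|=O(\|\varphi_n\|)\), we again
  have \(\|e_n\|/\|\varphi_n\|\to0\).
\end{proof}

\section{Finite Approximation of the Non-Terminating Set}
\label{sec:approx}
No single set \(X_N(W)\) need be equal to \(\NT\cap W\). On a regular
subspace, however, the chain~\eqref{eq:chain} detects at a finite stage
whether the non-terminating points in a given convex set have empty
interior.

\begin{lemma}
  \label{lem:approx}
  Let \(W\) be regular and let \(P\subseteq\RR^d\) be convex. If
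  \(X_N(W)\cap P\) is full in \(W\) for every \(N\), then
  \(\NT\cap P\cap W\) is full in \(W\).
\end{lemma}
\begin{proof}
  Let \(\Sigma_1\subseteq\Aff(W)\) be the closure of the set of
  functions \(g^{(n)}/\|g^{(n)}\|\), where \(g\) is a guard and
  \(g^{(n)}\neq0\). Let \(\Sigma_2\) be the set of functions in
  \(\Aff(W)\) that have norm one and are non-negative on \(P\cap W\).
  The set \(\Sigma=\Sigma_1\cup\Sigma_2\) is compact, and it contains a
  positive constant function.

  We claim that each \(\sigma\in\Sigma\) is non-negative on
  \(X_N(W)\cap P\) for some \(N\). This is clear for
  \(\sigma\in\Sigma_2\) and for \(\sigma=g^{(n)}/\|g^{(n)}\|\). Any
  other \(\sigma\) is a limit of functions \(g^{(n)}/\|g^{(n)}\|\), for
  a fixed non-null guard \(g\), along a sequence \(n\to\infty\). The
  set \(X_0(W)\) is full, so regularity and~\eqref{eq:leading} show
  that \(\sigma\) is also the limit of \(\varphi_n/\|\varphi_n\|\)
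  along that sequence. Each \(\varphi_n\) is non-negative on
  \(X_0(W)\), and hence so is \(\sigma\). This proves the claim.

  Next we show that \(0\notin\conv(\Sigma)\). Suppose that
  \(\alpha_1\sigma_1+\dots+\alpha_t\sigma_t=0\), with
  \(\sigma_i\in\Sigma\) and \(\alpha_i>0\). By the claim, there is
  \(N\) such that all the \(\sigma_i\) are non-negative on
  \(X_N(W)\cap P\). Then \(\sigma_1\) vanishes on this full set, which
  contradicts \(\|\sigma_1\|=1\).

  Since \(\conv(\Sigma)\) is compact, there is a linear functional on
  \(\Aff(W)\) that is strictly positive on \(\Sigma\). It is positive
  on the constant function \(1\), so after scaling it maps \(1\) to
  \(1\). Such a functional is evaluation at a point \(\bx\in W\). By
  compactness of \(\Sigma\), there is an open neighbourhood \(O\) of
  \(\bx\) in \(W\) on which all the functions in \(\Sigma\) are
  positive.

  Every non-zero \(g^{(n)}\) is thus positive on \(O\). If
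  \(g^{(n)}=0\), then \(g\) is a non-strict guard, because \(X_n(W)\)
  is non-empty. Hence \(O\subseteq\NT\). The closure of \(P\cap W\) is
  the set of points at which all the functions in \(\Sigma_2\) are
  non-negative, so it contains \(O\). As a convex set has the same
  interior as its closure, we conclude that \(O\subseteq P\).
\end{proof}

\section{Open Preconditions}
\label{sec:open}
In this section the loop is arbitrary, \(U\subseteq\RR^d\) is an open
convex semi-algebraic set, and \(\KK\) is \(\RR\) or \(\QQ\). A
\emph{test point} is a point with real algebraic coordinates if
\(\KK=\RR\), and with rational coordinates if \(\KK=\QQ\).

Call a test point \(\bx\in W\) \emph{stable} in \(W\) if, for every
guard that is non-null on \(W\), we have \(\Phi(\bx,\cdot)>0\) on
\(T\). Stability is decidable. For a stable point we can also decide
membership in \(\NT\): null guards take the value zero after step
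\(d\), and Item~2 of \autoref{prop:signs} deals with the other guards.

Our procedure maintains an affine subspace \(W\) such that
\begin{gather}
  f(W)\subseteq W\,,\qquad \NT\cap\KK^d\subseteq W\,,\qquad
  W\text{ is rational if }\KK=\QQ\,.
  \label{eq:inv}
\end{gather}
Initially \(W=\RR^d\). For \(N=0,1,2,\dots\) the procedure performs the
following steps.
\begin{enumerate}
\item If \(X_N(W)\cap U=\emptyset\), answer ``terminating''.
\item If \(X_N(W)\) is not full in \(W\), compute \(W'=\aff(X_N(W))\),
  and replace \(W'\) by \(W'_\QQ\) if \(\KK=\QQ\). Set
  \(W:=\{\bx:f^n(\bx)\in W'\text{ for }0\leq n\leq d+1\}\). If this set
  is empty, answer ``terminating''. Otherwise restart with \(N=0\).
\item Take the \(N\)-th point in an enumeration of the test points of
  \(W\), with repetitions allowed. If it lies in \(U\), is stable in
  \(W\), and belongs to \(\NT\), answer ``non-terminating''.
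\end{enumerate}

\begin{proposition}
  \label{prop:open}
  The procedure halts, and it correctly decides termination on
  \(U\cap\KK^d\).
\end{proposition}
\begin{proof}
  We first check that Step~2 preserves~\eqref{eq:inv}.
  By~\eqref{eq:chain}, the set \(\NT\cap\KK^d\) is contained in \(W'\).
  It is mapped into itself by \(f\), so it is contained in the new
  \(W\). The affine subspaces
  \(\{\bx:f^n(\bx)\in W'\text{ for }0\leq n\leq t\}\) decrease with
  \(t\), and they are constant from the first repetition onwards. They
  therefore stabilise by \(t=d+1\), and the new \(W\) is invariant. It
  is rational if \(W'\) is. Correctness of all the answers now follows
  from~\eqref{eq:chain} and~\eqref{eq:inv}.

  Each restart lowers the dimension of \(W\). So if the procedure ran
  forever, it would do so with a fixed \(W\). For every \(N\), the set
  \(X_N(W)\) would then be full and would meet \(U\). Since \(U\) is
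  open, \(X_N(W)\cap U\) would be full. By \autoref{prop:invariant} and
  \autoref{lem:approx}, the set \(\NT\cap U\cap W\) would be full too.
  Test points are dense in \(W\), so one of them, say \(\bx\), would
  lie in the interior of this set.

  For each non-null guard and each \(\bmu\in T\), the affine function
  \(\Phi(\cdot,\bmu)\) is non-negative near \(\bx\). By
  \autoref{prop:invariant}, it is not identically zero on \(W\). It is
  therefore positive at \(\bx\). Thus \(\bx\) is stable, and Step~3
  would eventually find it, a contradiction.
\end{proof}

We have proved our first main result.

\begin{theorem}
  \label{thm:open}
  Given an arbitrary linear loop and an open convex semi-algebraic set
  \(U\subseteq\RR^d\), it is decidable whether the loop terminates on
  \(U\), and whether it terminates on \(U\cap\QQ^d\).
\end{theorem}

Openness cannot be dropped without solving the Positivity Problem.
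Convexity cannot be dropped at all.

\begin{proposition}
  Termination on a given open semi-algebraic set is undecidable, over
  both \(\RR\) and \(\QQ\).
\end{proposition}
\begin{proof}
  We reduce from Hilbert's Tenth Problem over \(\NN\)~\cite{Mat93}. Let
  \(p\in\ZZ[X_1,\dots,X_t]\). Take variables \(x_i,y_i\) for
  \(1\leq i\leq t\), with guards \(y_i\geq0\) and updates
  \((x_i,y_i):=(x_i-1,\,y_i-2x_i+1)\). After \(n\) steps, \(y_i\) has
  become \(y_i-x_i^2+(x_i-n)^2\). So a point is non-terminating exactly
  when \(y_i-x_i^2\geq-\operatorname{dist}(x_i,\NN)^2\) for all \(i\).

  Write \(\bx'\) for the vector with entries \(x_i-\frac12\), and let
  \(\delta(\bx)=1/\bigl(c\,(1+\|\bx\|_2^2)^{\deg p}\bigr)\). We can
  compute an integer \(c\geq1\) such that
  \(\|\bx'-\bz\|_\infty<\delta(\bx)\) implies
  \(|p(\bx')-p(\bz)|<\frac12\). Define an open set \(U\) by the
  conditions
  \[
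    x_i>0\,,\qquad y_i-x_i^2<-\tfrac14+\tfrac12\delta(\bx)\,,\qquad
    |p(\bx')|<\tfrac12\,.
  \]
  At a non-terminating point of \(U\) we have
  \(\frac12-\operatorname{dist}(x_i,\NN)<\delta(\bx)\) for all \(i\).
  So \(\bx'\) is within \(\delta(\bx)\) of some \(\bz\in\NN^t\), and
  \(p(\bz)=0\). Conversely, a root \(\bz\in\NN^t\) of \(p\) gives the
  rational non-terminating point of \(U\) with \(x_i=z_i+\frac12\) and
  \(y_i=x_i^2-\frac14\).
\end{proof}

\section{Integer Preconditions}
\label{sec:integer}
We turn to the integer points of a convex semi-algebraic set \(P\),
which need not be open or bounded. The same arguments apply to its
rational points, so we let \(\KK\) be \(\ZZ\) or \(\QQ\).

\subsection{The Role of Resonance}
The following example adapts the hardness construction
of~\cite{OW14a}. It explains why we exclude resonant loops. Let
\(\theta=\arg(3+4i)/2\pi\). This number is irrational, and it is not
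known whether the partial quotients of its continued fraction are
bounded.

\begin{proposition}
  \label{prop:resonant}
  There are a resonant loop and a half-line \(P\) such that the loop
  terminates on the integer points of \(P\) if and only if \(\theta\)
  has unbounded partial quotients.
\end{proposition}
\begin{proof}
  For \(n\geq1\), put \(v_n=n\,5^n(1-\cos2\pi n\theta)\) and
  \(u_n=5^n\sin2\pi n\theta\). These integer sequences satisfy the
  recurrence with characteristic polynomial
  \((X-5)^2(X^2-6X+25)^2\). Let \(\bv,\bu\in\ZZ^6\) list their first
  six terms. The loop runs two copies of this recurrence, and its
  guards require the current term of each copy to be positive. Let
  \(P=\{(t\bv+\bu,\,t\bv-\bu):t\geq0\}\).

  The point with parameter \(t\) is non-terminating exactly when
  \(t\,v_n>|u_n|\) for all \(n\geq1\). Equivalently,
  \(t\,n\,|\tan\pi n\theta|>1\) for all \(n\geq1\). This holds for some
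  \(t\), and then for all large integers \(t\), if and only if
  \(\inf_{n\geq1}n\operatorname{dist}(n\theta,\ZZ)>0\). The last
  condition says that \(\theta\) has bounded partial quotients.
\end{proof}

\subsection{Certificates of Termination}
The next proposition is the step that lowers the dimension.

\begin{proposition}
  \label{prop:slice}
  Let the loop be non-resonant, and let \(W\) be a rational affine
  subspace that meets \(\KK^d\). Suppose that the loop terminates on
  \(P\cap W\cap\KK^d\). Then there is \(N\) such that
  \(Y=X_N(W)\cap P\) satisfies one of the following conditions.
  \begin{enumerate}
  \item[(a)] \(Y\) is not full in \(W\).
  \item[(b)] \(\KK=\ZZ\), and there are \(\bw\in\ZZ^d\) and
    \(B\in\NN\) such that \(\bw^\top\bx\) is not constant on \(W\) and
    \(|\bw^\top\bx|\leq B\) on \(Y\).
  \end{enumerate}
\end{proposition}
\begin{proof}
  By \autoref{prop:nonres}, \(W\) is regular. Suppose that (a) fails
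  for every \(N\). Then \(C=\NT\cap P\cap W\) is full, by
  \autoref{lem:approx}. In particular \(C\) contains rational points,
  so \(\KK=\ZZ\). As \(C\) contains no integer point,
  \autoref{thm:flat} gives \(\bw\in\ZZ^d\) and \(B\in\NN\) such that
  \(\bw^\top\bx\) is not constant on \(W\) and
  \(|\bw^\top\bx|\leq B\) on \(C\).

  It remains to transfer this bound to a finite stage. The two convex
  sets \(P^\pm=\{\bx\in P:\pm\bw^\top\bx>B\}\) are disjoint from
  \(\NT\cap W\). Applying \autoref{lem:approx} to each of them, we find
  \(N\) such that neither \(X_N(W)\cap P^+\) nor \(X_N(W)\cap P^-\) is
  full. Each of these is the intersection of the full convex set
  \(X_N(W)\cap P\) with an open half-space. Both are therefore empty,
  and (b) holds.
\end{proof}

For a rational affine subspace \(W\), we define a recursive procedure
\(\Certify(W)\).
\begin{enumerate}
\item If \(W\cap\KK^d=\emptyset\), return.
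\item Enumerate the triples \((N,\bw,B)\) until \(Y=X_N(W)\cap P\)
  satisfies condition (a) or (b).
\item In case (a), call \(\Certify(\aff(Y)_\QQ)\), where the affine
  hull of the empty set is empty. In case (b), call
  \(\Certify(\{\bx\in W:\bw^\top\bx=c\})\) for each integer \(c\) with
  \(|c|\leq B\). Return when all these calls have returned.
\end{enumerate}

\begin{proposition}
  \label{prop:certify}
  For a non-resonant loop, \(\Certify(W)\) returns if and only if the
  loop terminates on \(P\cap W\cap\KK^d\).
\end{proposition}
\begin{proof}
  For a given triple, conditions (a) and (b) are decidable by
  quantifier elimination. Every recursive call is made on a proper
  rational subspace of \(W\), so we may argue by induction on
  \(\dim W\). The case \(W=\emptyset\) is covered by Step~1.

  By~\eqref{eq:chain}, any non-terminating point of
  \(P\cap W\cap\KK^d\) lies in \(Y\). It thus lies in one of the
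  subspaces used in Step~3, and the call on that subspace does not
  return. Conversely, suppose that there is no such point. Then Step~2
  succeeds by \autoref{prop:slice}, and all the calls in Step~3 return
  by induction.
\end{proof}

The choices made during a successful run of \(\Certify(\RR^d)\) form a
finite certificate of termination. Evertse's theorem is used only to
show that a certificate exists, so its ineffectivity does no harm here.

\subsection{Single Initial Values}
To detect non-termination, we must be able to test individual points.

\begin{proposition}
  \label{prop:single}
  Whether a given \(\bx\in\QQ^d\) belongs to \(\NT\) can be decided
  \begin{enumerate}
  \item for separated loops;
  \item for non-resonant loops, given an oracle for Positivity of
    simple rational sequences;
  \item for each fixed non-resonant loop.
  \end{enumerate}
\end{proposition}
\begin{proof}
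  Take leading functions on \(W=\{\bx\}\). For each guard \(g\), it is
  enough either to conclude that \(\bx\notin\NT\), or to find a
  threshold beyond which \(u_n=g(f^n(\bx))\) is always positive or
  always zero. We can then run the loop until all the thresholds have
  been passed.

  A null guard has threshold \(d\). For a non-null guard, compute the
  minimum of \(\Phi(\bx,\cdot)\) on \(T\). If the minimum is non-zero,
  then \autoref{prop:signs} applies. So suppose that it is zero. By
  Item~3 of that proposition, some \(\lambda_j\) with \(j\in J\) is
  non-rotational. Some other \(\lambda_j\) with \(j\in J\) is
  rotational, since otherwise \(\Phi(\bx,\cdot)\) would be a non-zero
  constant. This cannot happen in a separated loop, which proves
  Item~1. In a non-resonant loop it forces \(k=0\).

  For each modulus \(\rho\) of an eigenvalue, fix rationals
  \(0<r<r'<\rho\) such that \(r\) exceeds every smaller modulus of an
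  eigenvalue. Let \(H\geq1\) bound a common denominator of the entries
  of \(\bx\) and the corresponding numerators. Put
  \[
    v_n=\sum_{j\in J}h_{0,j}(\bx)\lambda_j^n\geq0\,,\qquad
    s_n=\sum_{j=1}^s h_{0,j}(\bx)\lambda_j^n\,.
  \]
  The differences \(u_n-v_n\) and \(s_n-v_n\) involve only eigenvalues
  of modulus less than \(r\), with coefficients of size \(O(H)\). So we
  can compute from the loop a constant \(c_1\) such that
  \begin{gather}
    |u_n-v_n|<r^n\quad\text{and}\quad|s_n-v_n|<r^n
    \qquad\text{for }n\geq c_1(1+\log H)\,.
    \label{eq:close}
  \end{gather}
  After multiplication by a positive integer of size \(O(H)\), the
  numbers \(h_{0,j}(\bx)\) become algebraic integers of house \(O(H)\)
  in a number field that depends only on the loop. \autoref{lem:lower}
  therefore gives a constant \(c_2\geq c_1\), depending only on the
  loop, such that
  \begin{gather}
    v_n\geq(r')^n\geq3r^n\qquad\text{for }n\geq c_2(1+\log H)\,.
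    \label{eq:far}
  \end{gather}
  By~\eqref{eq:close} and~\eqref{eq:far}, we have \(u_n>0\) for
  \(n\geq c_2(1+\log H)\). For a fixed loop, an integer upper bound on
  \(c_2\) can be built into the algorithm. This proves Item~3.

  For Item~2, note that Galois conjugation permutes the terms of
  \(s_n\), because the expansion~\eqref{eq:closed} of the rational
  sequence \(u_n\) is unique. Hence \(s_n-2r^n\) is a simple rational
  linear recurrence sequence. By~\eqref{eq:close} and~\eqref{eq:far},
  it is eventually non-negative. Query the oracle on its successive
  tails until we find \(N\geq c_1(1+\log H)\) such that
  \(s_n\geq2r^n\) for all \(n\geq N\). By~\eqref{eq:close}, we then
  have \(u_n>s_n-2r^n\geq0\) for all \(n\geq N\).
\end{proof}

\subsection{The Decision Procedure}
Suppose that the loop is non-resonant, and that we can test membership
of individual points in \(\NT\). We run the following two processes in
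parallel.
\begin{enumerate}
\item Execute \(\Certify(\RR^d)\), and answer ``terminating'' if it
  returns.
\item Enumerate \(P\cap\KK^d\), and answer ``non-terminating'' on
  finding a point of \(\NT\).
\end{enumerate}
By \autoref{prop:certify}, exactly one of the two processes gives an
answer, and that answer is correct.

\autoref{prop:single} supplies the membership test in three situations.
Two more come from known results, which we apply to the loop as given,
before the transformation of \autoref{prop:normal}. Let \(q\) be a
common denominator of the entries of \(\bx\). A guard \(g\) holds
forever exactly when the integer sequence \(q\,g(f^n(\bx))-\epsilon\)
is non-negative, where \(\epsilon=1\) for a strict guard and
\(\epsilon=0\) otherwise. This sequence satisfies the recurrence given
by the minimal polynomial of \(M\), which has degree at most \(d+1\).
So the test is decidable if \(d\leq4\), by~\cite{OW14a}. It is also
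decidable if \(d\leq8\) and \(M\) is diagonalisable, by~\cite{OW14b}.

In the opposite direction, a simple sequence has a diagonalisable
companion matrix. Positivity for simple sequences is thus the special
case of our problem in which \(A\) is such a matrix and \(P\) is a
point.

Finally, a Presburger-definable subset of \(\ZZ^d\) is effectively a
finite union of projections of sets \(Q\cap\ZZ^{d+e}\), where \(Q\) is
a rational polyhedron. To treat one such projection, extend the loop by
\(e\) variables that it neither reads nor changes. The extended loop is
still non-resonant, so the first process applies to it with \(P=Q\).
The second process needs only the membership test for the original
loop.

Together, these observations give our second main result.

\begin{theorem}
  \label{thm:main}
  Let \(\KK\) be \(\ZZ\) or \(\QQ\). Consider the problem of deciding,
  given a non-resonant linear loop and a convex semi-algebraic set
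  \(P\), whether the loop terminates on \(P\cap\KK^d\).
  \begin{enumerate}
  \item The terminating instances are recursively enumerable, and the
    problem is Turing equivalent to the Positivity Problem for simple
    linear recurrence sequences.
  \item The problem is decidable for separated loops, and in particular
    for all loops with real eigenvalues. It is also decidable for all
    loops with at most four variables, and for loops with at most eight
    variables whose update matrix is diagonalisable.
  \item For each fixed non-resonant loop, and in particular for each
    loop with \(A\) diagonalisable, the problem is decidable with \(P\)
    as the input.
  \end{enumerate}
  The same statements hold for termination on a given
  Presburger-definable subset of \(\ZZ^d\).
\end{theorem}

\end{document}
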